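\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Yang's inequality on groups and trees]{A short proof of Yang's inequality on amenable groups and regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua and Yadin established Yang-type inequalities for the Dirichlet eigenvalues of finite subsets of amenable groups and of regular trees. We give short, self-contained proofs of both theorems.

For amenable groups, the translates of one square-summable function take the place of harmonic cocycles. The constant improves from $6/\mu_*$ to $4+2/\mu_*$, where $\mu_*$ is the smallest step probability, and this is optimal up to an additive constant. For trees, the required estimate follows from the parallelogram law.
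\end{abstract}

\maketitle

\section{Introduction}

An inequality between the Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of a domain is called universal if it does not depend on the domain. For bounded domains in $\R^n$, the estimates of Payne, P\'olya and Weinberger \cite{PPW56} and of Hile and Protter \cite{HP80} are both implied by the inequality of Yang \cite{Yan91},
\[
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\]
Harrell and Stubbe \cite{HS97} derived it from commutator identities, and Levitin and Parnovski \cite{LP02} extended their method. Cheng and Yang found versions for spheres and compact homogeneous manifolds \cite{CY05}, and for hyperbolic spaces \cite{CY09}. On graphs, analogues are due to Hua, Lin and Su \cite{HLS17} for $\Z^n$, to Kobayashi \cite{Kob20} for finite symmetric graphs, and to Hua and Yadin \cite{HY24} for amenable groups and regular trees. This paper gives simpler proofs of the last two results.

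Both concern networks of the following kind. Let $V$ be a countable set, and let $P$ be a symmetric stochastic matrix on $V$ with finitely many non-zero entries in each row. The \textbf{Laplacian} $\Delta=I-P$ is self-adjoint on $\ell^2(V)$, with spectrum in $[0,2]$. Let $\lambda_{\min}$ be the least point of its spectrum. The \textbf{Dirichlet eigenvalues} $\lambda_1\le\dots\le\lambda_{|\Omega|}$ of a finite set $\Omega\subset V$ are the eigenvalues of the matrix $(\Delta(x,y))_{x,y\in\Omega}$. They lie in $[\lambda_{\min},2]$.

\begin{dfn}[\cite{HY24}]
The network satisfies \textbf{Yang's inequality} with constant $C_Y$ if, for all finite $\Omega\subset V$ and $1\le k<|\Omega|$,
\begin{equation}\label{eq:Y}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le C_Y\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i-\lambda_{\min}).
\end{equation}
It satisfies the \textbf{Yang-type inequality} with constant $C_{YT}$ if, for all such $\Omega$ and $k$,
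\begin{equation}\label{eq:YT}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2(1-\lambda_i)\le C_{YT}\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i-\lambda_{\min}).
\end{equation}
\end{dfn}

\subsection{Amenable groups}

A symmetric probability measure $\mu$ on a countable group $G$ defines the Cayley network $(G,\mu)$, with $P(x,xs)=\mu(s)$. Put
\[
\mu_*=\inf\{\mu(s): s\in\supp\mu,\ s\ne1\}.
\]

\begin{thm}\label{thm:amenable}
Let $G$ be a countable amenable group. Let $\mu$ be a symmetric probability measure on $G$ whose support is finite and generates an infinite subgroup. Then $(G,\mu)$ satisfies Yang's inequality with
\[
C_Y=4+\frac{2}{\mu_*}\le\frac{6}{\mu_*}.
\]
\end{thm}

The theorem of \cite{HY24} has the constant $6/\mu_*$. Nothing in it is lost by the two conditions on the support. If the support is infinite, then $\mu_*=0$ and there is no assertion. The second condition is implicit in \cite{HY24}, where $\lambda_1>0$ throughout, and it is necessary: if the support generates a finite subgroup $H\neq\{1\}$, then $\Omega=H$ has $\lambda_1=0<\lambda_2$, and \eqref{eq:Y} fails for every constant.

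\subsection{Free groups}

Let $\T_d$ be the $d$-regular tree, with $P(x,y)=1/d$ for adjacent $x,y$. For even $d$ this is the simple random walk on a free group. It is classical that $\lambda_{\min}=1-\rho$, where $\rho=2\sqrt{d-1}/d$; see \cite{Kes59b,Woe00}.

\begin{thm}[\cite{HY24}]\label{thm:trees}
For $d\ge3$, the tree $\T_d$ satisfies the Yang-type inequality with $C_{YT}=8\sqrt{d-1}/d$.
\end{thm}

We now compare the proofs. Hua and Yadin use a $\Gamma$-calculus and the variational principle to obtain an eigenvalue inequality involving a test function, and then extend it to test functions with values in a Hilbert space. For an amenable group they apply it to a harmonic cocycle. The cocycle exists by the theorem of Mok \cite{Mok95} and Korevaar and Schoen \cite{KS97} on groups without property~(T); see also \cite{Oza18}.

Here the inequality for real test functions, Lemma~\ref{lem:main}, is proved in a few lines by the commutator method of \cite{HS97,LP02}. The lemma itself is not new. The main simplification is that no harmonic object has to be constructed. We take one function $f\in\ell^2(G)$ from the bottom of the spectrum of $\Delta$ and sum the lemma over the translates of $f$. The lack of harmonicity costs a single error term $\|\Delta f\|$, which can be made arbitrarily small. Apart from the F{\o}lner condition, the only outside input is the spectral theorem.

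The use of translates of a function in the range of a spectral projection is borrowed from Lee and Peres \cite[Section~2]{LP13}, who applied it to the rate of escape of random walks. It is also the infinite counterpart of summing over an eigenspace, as in \cite{CY05,Kob20}. On the tree we keep the Busemann function of \cite{CY09,HY24} as the test function, and replace the computation in \cite{HY24} by the parallelogram law.

Section~\ref{sec:notation} fixes notation, Section~\ref{sec:ineq} proves the lemma, and Section~\ref{sec:proofs} proves the two theorems. Section~\ref{sec:app}, which the proofs do not need, treats non-amenable groups and the sharpness of the constant.

\section{Notation and the commutator}\label{sec:notation}

All functions are real valued, and $\IP{u,v}=\sum_xu(x)v(x)$. Fix a finite set $\Omega\subset V$ of size $n$ and an index $1\le k<n$. Let $u_1,\dots,u_n$ be orthonormal Dirichlet eigenfunctions, extended by zero outside $\Omega$. Thus
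\begin{equation}\label{eq:eigen}
\IP{Pu_i,v}=(1-\lambda_i)\IP{u_i,v}\qquad\text{whenever }\supp v\subset\Omega .
\end{equation}
Put
\[
r_i=\max(\lambda_{k+1}-\lambda_i,\,0)\in[0,2],\qquad 1\le i\le n.
\]
Since $r_i=0$ for $i>k$, the sums in \eqref{eq:Y} and \eqref{eq:YT} can be written as sums over all $i$, with $r_i$ in place of $\lambda_{k+1}-\lambda_i$.

For $\alpha:V\to\R$ and finitely supported $u$, define the commutator $D_\alpha u=\alpha\cdot Pu-P(\alpha u)$ and the quadratic form $Q_\alpha(u)=2\IP{D_\alpha u,\alpha u}$. Explicitly,
\begin{align}
D_\alpha u(x)&=\sum_yP(x,y)\big(\alpha(x)-\alpha(y)\big)u(y),\label{eq:D}\\
Q_\alpha(u)&=\sum_{x,y}P(x,y)\big(\alpha(x)-\alpha(y)\big)^2u(x)u(y).\label{eq:Q}
\end{align}
The second formula follows from the first by symmetrizing in $x$ and $y$.

\section{A universal inequality}\label{sec:ineq}

\begin{lem}\label{lem:main}
For every $\alpha:V\to\R$,
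\[
\sum_i r_i^2\,Q_\alpha(u_i)\le2\sum_i r_i\,\|D_\alpha u_i\|^2 .
\]
\end{lem}

\begin{proof}
Let $a_{ij}=\IP{\alpha u_i,u_j}=a_{ji}$, so that $\alpha u_i=\sum_ja_{ij}u_j$. By \eqref{eq:eigen},
\[
\IP{D_\alpha u_i,u_j}=\IP{Pu_i,\alpha u_j}-\IP{\alpha u_i,Pu_j}=(\lambda_j-\lambda_i)a_{ij}.
\]
Hence $Q_\alpha(u_i)=2\sum_j(\lambda_j-\lambda_i)a_{ij}^2$. Symmetrizing in $i,j$ and using $|r_i-r_j|\le|\lambda_i-\lambda_j|$, we get
\begin{align*}
\sum_ir_i^2\,Q_\alpha(u_i)&=\sum_{i,j}(r_i^2-r_j^2)(\lambda_j-\lambda_i)a_{ij}^2\\
&\le\sum_{i,j}(r_i+r_j)(\lambda_j-\lambda_i)^2a_{ij}^2
=2\sum_ir_i\sum_j\IP{D_\alpha u_i,u_j}^2 .
\end{align*}
Bessel's inequality finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Amenable groups}

Write $\nabla_sv(x)=v(x)-v(xs)$. For $v\in\ell^2(G)$ we have $\Delta v=\sum_s\mu(s)\nabla_sv$ and $\|\nabla_sv\|^2=2\IP{\nabla_sv,v}$, so
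\begin{equation}\label{eq:energy}
\sum_s\mu(s)\|\nabla_sv\|^2=2\IP{\Delta v,v}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
Fix $\theta>\lambda_{\min}$, and take $f\ne0$ in the range of the spectral projection of $\Delta$ for $[0,\theta]$. Then $\|\Delta f\|^2\le\theta\IP{\Delta f,f}$. A non-zero function in $\ell^2(G)$ cannot be constant on every left coset of an infinite subgroup, so \eqref{eq:energy} is positive for $v=f$. After scaling $f$,
\begin{equation}\label{eq:f}
\sum_s\mu(s)\|\nabla_sf\|^2=1,\qquad\|\Delta f\|^2\le\theta/2 .
\end{equation}

The test functions are $\alpha_g(x)=f(gx)$ for $g\in G$. They satisfy $\alpha_g(x)-\alpha_g(xs)=\nabla_sf(gx)$, and for fixed $x$ the element $gx$ runs over $G$ as $g$ does. Let $u=u_i$ and $\lambda=\lambda_i$. By \eqref{eq:energy}, $\sum_s\mu(s)\|\nabla_su\|^2=2\lambda$. In particular $\|\nabla_su\|^2\le2\lambda/\mu_*$ for every $s\in\supp\mu$ (trivially so for $s=1$).

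Since $\sum_xu(x)u(xs)=1-\frac12\|\nabla_su\|^2$, formulas \eqref{eq:Q} and \eqref{eq:f} give
\begin{equation}\label{eq:lower}
\sum_gQ_{\alpha_g}(u)=\sum_s\mu(s)\|\nabla_sf\|^2\Big(1-\tfrac12\|\nabla_su\|^2\Big)\ge1-\frac{\lambda}{\mu_*}.
\end{equation}

Next, substituting $u(xs)=u(x)-\nabla_su(x)$ in \eqref{eq:D} gives
\[
D_{\alpha_g}u(x)=u(x)\,\Delta f(gx)-\sum_s\mu(s)\,\nabla_sf(gx)\,\nabla_su(x).
\]
Regard both terms as functions of $(g,x)\in G\times G$. The first has $\ell^2$ norm $\|\Delta f\|\le\sqrt{\theta/2}$. By the Cauchy--Schwarz inequality, the squared norm of the second is at most
\[
\sum_x\sum_g\Big(\sum_s\mu(s)|\nabla_sf(gx)|^2\Big)\Big(\sum_s\mu(s)|\nabla_su(x)|^2\Big)=1\cdot2\lambda .
\]
Therefore
\begin{equation}\label{eq:upper}
2\sum_g\|D_{\alpha_g}u\|^2\le\big(2\sqrt\lambda+\sqrt\theta\,\big)^2 .
\end{equation}

Sum Lemma~\ref{lem:main} over $\alpha=\alpha_g$, $g\in G$, and insert \eqref{eq:lower} and \eqref{eq:upper}. Using $r_i^2\lambda_i\le2r_i\lambda_i$, we obtain
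\begin{equation}\label{eq:final}
\sum_ir_i^2\le\sum_ir_i\Big(\frac{2\lambda_i}{\mu_*}+\big(2\sqrt{\lambda_i}+\sqrt\theta\,\big)^2\Big).
\end{equation}
Finally, $G$ is amenable, so \eqref{eq:energy} applied to indicators of F{\o}lner sets shows that $\lambda_{\min}=0$. (This is the easy half of Kesten's criterion \cite{Kes59a}.) Letting $\theta\to0$ in \eqref{eq:final} gives \eqref{eq:Y} with $C_Y=4+2/\mu_*$.
\end{proof}

\subsection{Trees}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Choose a geodesic ray $(x_m)_{m\ge0}$, and let $b(x)=\lim_m(\dist(x,x_m)-m)$ be its Busemann function. Each vertex $x$ has one neighbor $x'$ with $b(x')=b(x)-1$, and $b$ equals $b(x)+1$ at the other $d-1$ neighbors. Define $Sv(x)=v(x')$. The map $x\mapsto x'$ is $(d-1)$-to-one, so $\|S\|=\|S^*\|=\sqrt{d-1}$. Moreover $S^*v(x)$ is the sum of $v$ over the neighbors of $x$ other than $x'$. By \eqref{eq:D},
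\[
P=\frac{S+S^*}{d},\qquad D_b=\frac{S-S^*}{d}.
\]

Let $u=u_i$ and $\lambda=\lambda_i$. The parallelogram law gives
\[
\|Pu\|^2+\|D_bu\|^2=\frac{2}{d^2}\big(\|Su\|^2+\|S^*u\|^2\big)\le\frac{4(d-1)}{d^2}=\rho^2 .
\]
We have $\|Pu\|\ge|\IP{Pu,u}|=|1-\lambda|$, and $\rho^2-t^2\le2\rho(\rho-t)$ for all real $t$. Hence
\[
\|D_bu\|^2\le\rho^2-(1-\lambda)^2\le2\rho\,(\lambda-\lambda_{\min}).
\]
Since $b$ changes by $\pm1$ along every edge, \eqref{eq:Q} gives $Q_b(u)=\IP{Pu,u}=1-\lambda$. Lemma~\ref{lem:main} with $\alpha=b$ now yields \eqref{eq:YT} with $C_{YT}=4\rho=8\sqrt{d-1}/d$.
\end{proof}

\section{An application and an example}\label{sec:app}

Amenability was not used in deriving \eqref{eq:final}. This gives a bound that is uniform over all infinite groups, including those with property~(T).

\begin{cor}
Let $G$ be any countable group, and let $\mu$ be as in Theorem~\ref{thm:amenable}. For all finite $\Omega\subset G$ and $1\le k<|\Omega|$,
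\[
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\Big(9+\frac2{\mu_*}\Big)\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\]
In particular, $\lambda_2\le(10+2/\mu_*)\lambda_1$.
\end{cor}

\begin{proof}
Let $\theta$ decrease to $\lambda_{\min}$ in \eqref{eq:final}, and use $\lambda_{\min}\le\lambda_i$. The last statement is the case $k=1$.
\end{proof}

The right-hand side here contains $\lambda_i$ rather than $\lambda_i-\lambda_{\min}$, so the corollary does not assert \eqref{eq:Y} for non-amenable groups.

The next example shows that the term $2/\mu_*$ in Theorem~\ref{thm:amenable} cannot be improved.

\begin{exm}
Let $G=\langle s,t\mid s^2=t^2=1\rangle$ be the infinite dihedral group, which is amenable. For $0<p\le\frac12$, put $\mu(t)=p$ and $\mu(s)=1-p$, so that $\mu_*=p$. The set $\Omega=\{1,s\}$ has $\lambda_1=p$ and $\lambda_2=2-p$. Inequality \eqref{eq:Y} with $k=1$ then forces $C_Y\ge2/\mu_*-2$.
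\end{exm}

\end{document}
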